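\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{cite}

\begin{document}

\begin{center}
{\bf\large ON NON-UNIQUENESS OF RECOVERING STURM--LIOUVILLE OPERATORS WITH DELAY FROM THE SPECTRA OF ALL
BOUNDARY VALUE PROBLEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Two spectra determine the potential in the expression $-y''(x)+q(x)y(x-a)$ on $(0,\pi)$ if
$a\ge2\pi/5.$ For each smaller delay, Djuri\'c and Buterin found one-parameter families of iso-bispectral
potentials, one for the Dirichlet and another for the Neumann condition at zero, and they asked how smooth
such potentials can be. We prove that for $a<2\pi/5$ a real $C_0^\infty$-potential need not be determined
even by the whole monodromy matrix, i.e. by the spectra for {\it all} two-point boundary conditions together.
The largest dimension of an affine family with a common monodromy matrix is exactly one for
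$a\in[\pi/3,2\pi/5),$ whereas every finite dimension occurs for each $a<\pi/3.$ For two spectra, with the
Dirichlet or any Robin condition at zero, every finite dimension occurs already for $a<2\pi/5.$ Finally, in
the Dirichlet case, two spectra determine a generic potential if and only if $a\ge\pi/3.$
\\

{\large\bf 1. Introduction}
\\

Inverse spectral problems for operators with constant delay have been studied intensively over the last
fifteen years, see \cite{FrYur12, ButYur19, BondYur18, PVV19, DB1, DB2, DB3, DV24} and the references there.
The basic object is the equation
\begin{equation}\label{1}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
where $a\in(0,\pi)$ and the {\it potential} $q$ is a complex-valued function in $L_2(a,\pi),$ extended by zero
to the real line. For a nonzero pair $\kappa=(\kappa_0,\kappa_1)\in{\mathbb C}^2$ and $j=0,1,$ let
${\cal L}_{\kappa,j}(q)$ be the problem for (\ref{1}) with the boundary conditions
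\begin{equation}\label{2}
\kappa_1y'(0)-\kappa_0y(0)=y^{(j)}(\pi)=0.
\end{equation}
The pairs $(1,0),$ $(0,1)$ and $(h,1)$ give the Dirichlet, Neumann and Robin conditions at zero. Eigenvalues
are always counted with multiplicity.

\smallskip
{\bf Inverse Problem 1.} For a fixed $\kappa,$ recover $q$ from the spectra of ${\cal L}_{\kappa,0}(q)$ and
${\cal L}_{\kappa,1}(q).$

\smallskip
Potentials that share these two spectra are called {\it iso-bispectral}. Without delay, the solution is unique
by Borg's theorem \cite{B}. Uniqueness also holds for $a\ge\pi/2$ (see, e.g., \cite{ButYur19}) and for
$a\in[2\pi/5,\pi/2)$ \cite{BondYur18, PVV19}, and the zero potential is determined by its two spectra for every
delay \cite{FrYur12}. Djuri\'c and Buterin discovered that uniqueness fails for $a\in[\pi/3,2\pi/5),$ first
for the Dirichlet condition at zero \cite{DB1} and then for the Neumann condition \cite{DB2}. In \cite{DB3}
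they extended both counterexamples to $a\in(0,\pi/3).$ Their method has also been applied to Dirac systems,
see \cite{DV24}.

To our knowledge, \cite{DB1, DB2, DB3} contain the strongest non-uniqueness results for (\ref{1}) so far. Each
family found there is a complex line in $L_2(a,\pi),$ designed for one boundary condition at zero. The
potentials are discontinuous, except for a family of class $W_2^1$ in the Dirichlet case with
$a\in(\pi/3,2\pi/5),$ and \cite{DB2} asks for examples in $W_2^k$ with large $k.$ These results leave three
natural ways to try to restore uniqueness: to assume more smoothness, to specify more spectra, or to exclude
an exceptional set of potentials. Here we examine all three.

Let $y_0(x,\lambda)$ and $y_1(x,\lambda)$ solve (\ref{1}) with $y_\nu^{(j)}(0,\lambda)=\delta_{\nu,j}.$ We call
$(y_\nu^{(j)}(\pi,\lambda))_{j,\nu=0,1}$ the {\it monodromy matrix} of $q.$ It determines the characteristic
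determinant of any two linear conditions on $y(0),$ $y'(0),$ $y(\pi),$ $y'(\pi),$ whether they are separated or
not, and even if their coefficients depend on $\lambda.$ So the following problem uses all the information
that such spectra can provide.

\smallskip
{\bf Inverse Problem 2.} Recover $q$ from its monodromy matrix, given for all $\lambda\in{\mathbb C}.$

\smallskip
Our main result (Theorem~1) says that for every $a<2\pi/5$ uniqueness fails even for Inverse Problem~2 and
even among real $C_0^\infty$-potentials. This strengthens the non-uniqueness theorems of \cite{DB1, DB2, DB3},
extends them to all boundary conditions by means of a single family, and answers the question on smoothness.
The theorem also gives, for every delay, all possible dimensions of affine families with a common monodromy
matrix. Theorem~2 shows that Inverse Problem~1 admits families of any finite dimension in the whole range
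$a<2\pi/5.$ Theorem~3 shows that in the Dirichlet case the non-uniqueness is exceptional for $a\ge\pi/3$ but
occurs on an open set for $a<\pi/3.$
\\

{\large\bf 2. The main results}
\\

Throughout the paper, $b:=a/2$ and $\|\cdot\|$ is the $L_2$-norm. Denote by ${\rm Iso}(q)$ the set of all
potentials having the same monodromy matrix as $q.$

\smallskip
{\bf Theorem 1. }{\it {\rm(i)} Let $a\in(0,\pi/3).$ For each $n\in{\mathbb N},$ there are real functions
$p,e_1,\ldots,e_n\in C_0^\infty(a,\pi)$ such that $e_1,\ldots,e_n$ are linearly independent and
$$
p+\alpha_1e_1+\ldots+\alpha_ne_n\in{\rm Iso}(p)\quad\text{for all}\quad \alpha_1,\ldots,\alpha_n\in{\mathbb C}.
$$

{\rm(ii)} Let $a\in[\pi/3,2\pi/5).$ Then the same is true for $n=1,$ but for no larger $n.$ Moreover, for every
$q\in L_2(a,\pi),$ the set ${\rm Iso}(q)$ is a point or a complex line.

{\rm(iii)} Let $a\in[2\pi/5,\pi).$ Then ${\rm Iso}(q)=\{q\}$ for every $q\in L_2(a,\pi).$}

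\smallskip
Part (iii) follows from the known uniqueness theorems and is included for completeness. Neither an
infinite-dimensional affine family nor a family of analytic potentials is possible (see Remark~1 in
Section~3). For $n=1,$ there is an explicit example containing two arbitrary functions.

\smallskip
{\bf Proposition 1. }{\it Let $a\in(0,2\pi/5)$ and $0<2\ell\le\min\{b,\pi-5b\}.$ Take any functions
$\varphi\in C_0^\infty(a,a+\ell)$ and $\psi\in C_0^\infty(5b+\ell,5b+2\ell)$ whose integrals equal $1.$ Then the
monodromy matrix of the potential
\begin{equation}\label{ex}
q_\alpha(x)=\varphi'(x)+\alpha\varphi(x-b)-\alpha\psi(x+b)-\psi'(x)
\end{equation}
does not depend on $\alpha\in{\mathbb C}.$}

\smallskip
If only two spectra are given, the bound on the dimension in Theorem~1(ii) disappears.

\smallskip
{\bf Theorem 2. }{\it Let $a\in(0,2\pi/5)$ and $n,k\in{\mathbb N}.$ There is a real $p\in C_0^\infty(a,\pi)$
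with the following property. For each $\kappa\ne0,$ there is an $n$-dimensional linear space
$E_\kappa\subset C_0^k(a,\pi)$ such that the spectra of ${\cal L}_{\kappa,0}(p+e)$ and
${\cal L}_{\kappa,1}(p+e)$ do not depend on $e\in E_\kappa.$}

\smallskip
All these families, like the earlier ones, consist of very special potentials. The last theorem shows when
this is unavoidable.

\smallskip
{\bf Theorem 3. }{\it Let $\kappa=(1,0),$ and let ${\cal N}$ be the set of potentials that are iso-bispectral to
some other potential.

{\rm(i)} If $a\in[\pi/3,2\pi/5),$ then ${\cal N}$ is closed and nowhere dense in $L_2(a,\pi).$

{\rm(ii)} If $a\in(0,\pi/3),$ then ${\cal N}$ has interior points. More precisely, for each
$\varepsilon\in(0,1)$ there is a nonempty open set of potentials of norm greater than $1/\varepsilon,$ each of
which is iso-bispectral to a potential of norm less than $\varepsilon.$

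Both assertions also hold within the space of real potentials.}

\smallskip
Thus, for $a<\pi/3,$ the theorem of Freiling and Yurko \cite{FrYur12} on the zero potential does not extend to
any neighbourhood of zero: there are arbitrarily small potentials that their two spectra do not single out in
$L_2(a,\pi).$ We leave open whether Theorem~3(ii) holds for $\kappa_1\ne0,$ and whether one can take
$k=\infty$ in Theorem~2 when $n\ge2$ and $a\ge\pi/3.$
\\

{\large\bf 3. The proofs}
\\

Put $\lambda=\rho^2$ and $S(x)=\rho^{-1}\sin\rho x.$ Solutions of $-y''=\lambda y$ will be called {\it free}. A
{\it chain} of length $k$ is a tuple $(x_1,\ldots,x_k)$ such that $d_j:=x_{j+1}-x_j-a>0$ for $1\le j<k.$ For
free solutions $y,z$ and a compactly supported $q\in L_2({\mathbb R}),$ consider the finite sum
\begin{equation}\label{T}
T_q(y,z)=\sum_{k\ge1}\int y(x_1-a)z(x_k)\prod_{j=1}^{k-1}S(d_j)\prod_{j=1}^kq(x_j)\,dx_1\ldots dx_k,
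\end{equation}
where the integrals are taken over all chains. Let $q$ be a potential, and let $Y$ be the solution of (\ref{1})
with the same Cauchy data at zero as $y.$ As usual (cf. \cite{FrYur12, DB3}), we iterate the equation
$Y(x)=y(x)+\int_0^xS(x-t)q(t)Y(t-a)\,dt$ and obtain
\begin{equation}\label{W}
(Y'z-Yz')\Big|_0^\pi=\int_a^\pi q(x)Y(x-a)z(x)\,dx=T_q(y,z).
\end{equation}
So the Cauchy data of $Y$ at $\pi$ and the functional $T_q(y,\cdot)$ determine each other. Put
$$
R_q(\rho)=T_q(e^{i\rho x},e^{i\rho x}),\qquad A_q(\rho)=T_q(e^{-i\rho x},e^{i\rho x}).
$$
The other two pairs of exponentials are obtained by replacing $\rho$ with $-\rho.$ Hence, {\it two potentials
have the same monodromy matrix if and only if they have the same functions $R_q$ and $A_q.$}

For $y=\kappa_1\cos\rho x+\kappa_0S(x),$ the spectrum of ${\cal L}_{\kappa,j}(q)$ is the zero sequence of
$Y^{(j)}(\pi).$ This is an entire function of $\lambda$ of order at most $1/2,$ and its ratio to $y^{(j)}(\pi)$
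tends to $1$ as $\lambda\to-\infty.$ By Hadamard's theorem, it is determined by its zeros. Therefore, {\it two
potentials are iso-bispectral if and only if they have the same function}
\begin{equation}\label{bi}
2i\rho\,T_q(y,e^{i\rho x})=(\kappa_0+i\rho\kappa_1)R_q(\rho)-(\kappa_0-i\rho\kappa_1)A_q(\rho).
\end{equation}

We need two auxiliary assertions. The quadratic terms in the first one are those of \cite{DB1, DB3}. Denote
$$
q^-(x)=\int_{-\infty}^xq(t)\,dt,\qquad q^+(x)=\int_x^\infty q(t)\,dt,\qquad \omega_q=\int_{\mathbb R}q(t)\,dt.
$$

{\bf Proposition 2. }{\it One has
\begin{equation}\label{rs}
R_q(\rho)=\int r_q(x)e^{i\rho(2x-a)}dx,\qquad A_q(\rho)=\omega_qe^{i\rho a}+\int s_q(x)e^{i\rho(2x-a)}dx,
\end{equation}
where $r_q=q+r_2+r_3+\ldots$ and $s_q=s_2+s_3+\ldots$ Here $r_k(x)$ and $s_k(x)$ are integrals of
$q(x_1)\cdots q(x_k)$ over chains against real kernels independent of $q.$ For chains in $(a,\pi),$ the kernels
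are bounded and vanish unless $x\in J:=[3b,\pi-b].$ Further, $r_2=r_2(q,q)$ and $s_2=s_2(q,q),$ where
\begin{equation}\label{r2}
r_2(f,g)(x)=f^-(x-b)g^+(x+b),\qquad s_2(f,g)(x)={\bf 1}_{x>3b}\int f(t)g^+(t+x-b)\,dt,
\end{equation}
and
\begin{equation}\label{r3}
r_3(x)=\iint_{\sigma<x<\tau}q^-(\sigma-a)\,q(\sigma+\tau-x)\,q^+(\tau+a)\,d\sigma\,d\tau.
\end{equation}
The map $q\mapsto r_q$ commutes with translations.}

\smallskip
{\it Proof.} Since $S(d)=\int_{-d/2}^{d/2}e^{2i\rho t}dt,$ we have $\prod_jS(d_j)=\int\beta(t)e^{2i\rho t}dt$ for
$k\ge2,$ where $\beta$ is the convolution of the indicators of the intervals $(-d_j/2,d_j/2).$ This gives
(\ref{rs}), the kernels of $r_k$ and $s_k$ being
$$
\beta\Big(x-\frac{x_1+x_k}2\Big)\quad{\rm and}\quad\beta\Big(x-a-\frac{x_k-x_1}2\Big).
$$
They vanish outside $[x_1+b,x_k-b]$ and $[3b,x_k-x_1+b],$ respectively, and for $k=2$ they are the indicators
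of these intervals. This yields everything except (\ref{r3}). The kernel of $r_3$ is the positive part of
$\min\{x-x_1-a,\,x_3-a-x,\,d_1,\,d_2\}.$ It equals the measure of the set of those $\sigma$ for which
$x_1+a<\sigma<x<\tau<x_3-a$ with $\tau=x+x_2-\sigma.$ Fubini's theorem now gives (\ref{r3}). $\hfill\Box$

\smallskip
{\bf Proposition 3. }{\it Fix $p$ and an interval of length at most $a.$ On the functions $e$ supported in this
interval, the differences $T_{p+e}-T_p,$ $r_{p+e}-r_p$ and $s_{p+e}-s_p$ are linear in $e.$ If, in addition,
$p$ is even and $e$ is odd with respect to some point $c,$ then $A_{p+e}=A_p.$}

\smallskip
{\it Proof.} A chain has at most one point in the interval, which gives the linearity. The substitution
$x_j\mapsto2c-x_{k+1-j}$ maps chains to chains, preserves $x_k-x_1$ and permutes the $d_j.$ Hence $A_q$ does not
change when $q(x)$ is replaced with $q(2c-x).$ Thus $A_{p+e}=A_{p-e},$ and the linearity implies
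$A_{p+e}=A_p.$ $\hfill\Box$

\smallskip
{\bf Remark 1.} By Proposition~2, the derivative of $q\mapsto r_q$ at any potential $p$ is the identity plus an
integral operator with a bounded kernel. A linear space $E$ with $p+E\subset{\rm Iso}(p)$ lies in the null space
of this derivative, so $\dim E<\infty.$ Also, $r_q=q$ outside $J,$ so all elements of ${\rm Iso}(p)$ coincide
near $\pi.$ Hence at most one of them is analytic on $(a,\pi).$ On the other hand, $\varphi$ and $\psi$ in
(\ref{ex}) can be taken in any Gevrey class of order greater than one.

\smallskip
The potentials in Theorem~1(i) will be derivatives of sums of narrow bumps placed on a lattice. The integrals
of the bumps come from the following algebraic fact. Fix $n\in{\mathbb N}$ and put
$$
\nu=2n+2,\quad N=2n\nu,\qquad m_0=0,\quad c_0=1,\qquad m_j=j\nu-1,\quad c_j=-1,\quad j=1,\ldots,n.
$$
Define a matrix $M,$ acting on vectors $\xi=(\xi_0,\ldots,\xi_{N-1}),$ by
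\begin{equation}\label{M}
(M\xi)_k=\sum_{j:\;m_j\le k}c_j\,\xi_{N-1-k+m_j},\quad k=0,\ldots,N-1.
\end{equation}

{\bf Proposition 4. }{\it The matrix $M$ is invertible. For each $\mu=1,\ldots,n,$ there is
$\xi^\mu\in{\mathbb R}^N$ such that $(M\xi^\mu)_k=0$ for $k\notin[m_{\mu-1},m_\mu)$ and
\begin{equation}\label{xi}
c_j\sum_{k\ge m_j}\xi^\mu_k=\delta_{j,\mu-1}-\delta_{j,\mu},\quad j=0,\ldots,n.
\end{equation}}

{\it Proof.} We use formal power series and write $[\zeta^l]$ for the coefficient of $\zeta^l.$ Put
$C(\zeta)=\sum_jc_j\zeta^{m_j}.$ The relation $\sigma=M\xi$ means that
$$
\sigma(\zeta):=\sum_k\sigma_k\zeta^k\equiv C(\zeta)\sum_l\xi_{N-1-l}\zeta^l\pmod{\zeta^N}.
$$
Since $C(0)=1,$ the matrix $M$ is invertible, and
$$
\Lambda_j(\sigma):=\sum_{k\ge m_j}\xi_k=[\zeta^{N-1}]\frac{\zeta^{m_j}\sigma(\zeta)}{(1-\zeta)C(\zeta)}.
$$
It suffices to show that $\Lambda_0,\ldots,\Lambda_n$ are linearly independent on the space of vectors $\sigma$
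supported in $[m_{\mu-1},m_\mu).$ Suppose that $\sum_j\beta_j\Lambda_j$ vanishes there, and put
$B(\zeta)=\sum_j\beta_j\zeta^{m_j}.$ Then
\begin{equation}\label{gap}
[\zeta^l]\frac{B(\zeta)}{(1-\zeta)C(\zeta)}=0,\quad N-m_\mu\le l\le N-1-m_{\mu-1}.
\end{equation}
Write $B=\beta_0C+B_1$ with $B_1=\sum_{j\ge1}\beta_j'\zeta^{m_j},$ and let $P=2n-\mu+1,$ so that
$n<P\le\nu-2.$ Taking differences of consecutive coefficients in (\ref{gap}), we get
\begin{equation}\label{gap1}
[\zeta^l](B_1/C)=0,\quad (P-1)\nu+2\le l\le P\nu-1.
\end{equation}
On the other hand,
$$
\frac{B_1(\zeta)}{C(\zeta)}=\sum_{k\ge1}\;\sum_{j_1,\ldots,j_k=1}^n\beta_{j_1}'\,\zeta^{(j_1+\ldots+j_k)\nu-k}.
$$
Assume that $B_1\ne0,$ and let $j$ be the least index with $\beta_j'\ne0.$ The number $l=P\nu-(P-j+1)$ lies in
the range (\ref{gap1}). Consider a nonzero term with exponent $l,$ and put $P'=j_1+\ldots+j_k\ge k.$ Then
$$
P'\nu>l>(P-1)\nu,\qquad P'(\nu-1)\le l<P\nu\le(P+1)(\nu-1).
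$$
Hence $P'=P$ and $k=P-j+1.$ Since $j_1\ge j,$ this forces $j_1=j$ and $j_2=\ldots=j_k=1.$ Thus
$[\zeta^l](B_1/C)=\beta_j'\ne0,$ contrary to (\ref{gap1}). So $B=\beta_0C,$ and (\ref{gap}) gives $\beta_0=0.$
$\hfill\Box$

\smallskip
{\it Proof of Theorem~1.} Steps 1--3 prove (i), and Step 4 proves (ii) and (iii).

{\it Step 1: reduction to two equations.} Let $a<\pi/3$ and $0<2\ell<\min\{b,\pi-3a\}.$ Suppose that real
functions $U,F\in C_0^\infty(-\ell,\ell)$ and $Q,G\in C_0^\infty(0,\ell),$ with $F$ even, satisfy
\begin{equation}\label{sys}
G'=UF\ \ {\rm on}\ \ {\mathbb R},\qquad F'+KF'+GQ=0\ \ {\rm on}\ \ (0,\ell),
\end{equation}
where
\begin{equation}\label{K}
Kf(x):=\iint_{\sigma<x<\tau}U(\sigma)U(-\tau)f(\sigma+\tau-x)\,d\sigma\,d\tau.
\end{equation}
Note that $Kf$ vanishes outside $(-\ell,\ell)$ and is odd whenever $f$ is odd. Put
\begin{equation}\label{uv}
\begin{aligned}
u(x)&=U(x+a)+Q(-x-b)-Q(x-b)-U(a-x),\\
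v(x)&=G(x+b)+F(x)+G(b-x).
\end{aligned}
\end{equation}
The function $u$ is odd, while $v$ is even and supported in $(-b,b).$ We claim that $r_{u'+v'}=r_{u'}.$

The function $q=u'+v'$ is supported in the five intervals $(mb-\ell,mb+\ell),$ $|m|\le2,$ and $q^-=-q^+=u+v.$
Since $2\ell<b,$ two points of a chain cannot lie in the same interval or in neighbouring ones. So the support
contains no chains of length greater than three, and a chain of length three passes through the intervals
with $m=-2,0,2.$ On these intervals $q$ equals $U'(x+a),$ $F'(x)$ and $U'(a-x),$ respectively. By (\ref{r3}),
the term $r_3$ equals $KF'$ for $q,$ and it vanishes for $u'.$ As $v(x-b)v(x+b)=0,$ formula (\ref{r2}) gives
$$
(r_{u'+v'}-r_{u'})(x)=v'(x)-v(x-b)u(x+b)-u(x-b)v(x+b)+KF'(x).
$$
The right-hand side is odd. For $x\in(0,\ell),$ it equals $(F'+GQ+KF')(x).$ For $x=b-t$ with $|t|<\ell,$ it
equals $-G'(t)+U(t)F(t).$ At all other $x>0,$ each of its terms is zero. So the claim follows from (\ref{sys}).

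Now put $c=(\pi+a)/2,$ $p(x)=u'(x-c)$ and $e(x)=v'(x-c).$ Then $p,e\in C_0^\infty(a,\pi),$ and the claim gives
$R_{p+e}=R_p.$ By Proposition~3, also $A_{p+e}=A_p,$ and both equalities remain true for linear combinations
of such functions $e.$ Note that $p$ depends only on $U$ and $Q.$ Thus it remains to find $U$ and $Q$ for which
(\ref{sys}) has $n$ solutions $(F_\mu,G_\mu)$ with linearly independent $G_1,\ldots,G_n.$

\smallskip
{\it Step 2: the choice of $U.$} In the notation of Proposition~4, put
$$
\delta=\frac\ell{N+2},\quad\eta=\frac\delta{8N+4},\quad t_*=(N+1)\delta,\quad t_j=(m_j+1)\delta,\quad
z_k=\Big(k+\frac32\Big)\delta,
$$
where $0\le j\le n$ and $0\le k<N.$ Take a real even $\theta\in C_0^\infty(-\eta,\eta)$ with integral $1,$ let
$\Theta$ be the operator of convolution with $\theta*\theta,$ and set
$$
U(t)=\theta(t+t_*)+\sum_{j=0}^nc_j\theta(t-t_j).
$$
Let ${\bf f}=(f_0,\ldots,f_{N-1})$ be a vector of even functions in $C_0^\infty(-\delta/4,\delta/4),$ and put
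\begin{equation}\label{f}
f(x)=\sum_k\big(f_k(x-z_k)-f_k(x+z_k)\big).
\end{equation}
We claim that
\begin{equation}\label{g}
(f+Kf)(x)=\sum_kg_k(x-z_k)\quad{\rm for}\ \ x>0,\qquad{\rm where}\quad{\bf g}=\big(I+\Theta(M-I)\big){\bf f}.
\end{equation}
Indeed, in (\ref{K}) we have $\tau>x>0,$ so $U(-\tau)=\theta(\tau-t_*).$ Consider the contribution of one bump
$\theta(\sigma-t)$ of $U(\sigma),$ where $t\in\{-t_*,t_0,\ldots,t_n\}.$ The function $f$ vanishes within the
distance $\delta/4\ge3\eta$ of the lattice $\delta{\mathbb Z}.$ Hence the integrand is identically zero if $x$
is within the distance $\eta$ of this lattice. For any other $x,$ the condition $\sigma<x<\tau$ is equivalent,
on the support of the integrand, to $t<x<t_*.$ In both cases, the contribution equals
${\bf 1}_{t<x<t_*}(\Theta f)(t+t_*-x).$ For $t=-t_*,$ this is $-\sum_k(\Theta f_k)(x-z_k).$ For $t=t_j,$ it is
$$
\sum_{k\ge m_j}(\Theta f_{N-1-k+m_j})(x-z_k),
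$$
because $z_k>t_j$ exactly when $k\ge m_j,$ in which case $t_j+t_*-z_k=z_{N-1-k+m_j},$ and because the functions
$\Theta f_k$ are even and supported in $(-\delta/2,\delta/2).$ Summing up and using (\ref{M}), we get (\ref{g}).

\smallskip
{\it Step 3: the choice of $F_\mu,$ $G_\mu$ and $Q.$} Let $D(\zeta)$ and ${\cal A}(\zeta)$ be the determinant and
the adjugate of the matrix $I+\zeta(M-I).$ They are polynomials in $\zeta$ of degree at most $N,$ and
$D(1)=\det M\ne0.$ For $\mu=1,\ldots,n,$ put
$$
{\bf f}^\mu=\frac1{D(1)}\,{\cal A}(\Theta)\big(\theta\,M\xi^\mu\big),\qquad{\rm so\ that}\qquad
{\bf g}^\mu=\frac{D(\Theta)\theta}{D(1)}\,M\xi^\mu.
$$
All components of these vectors are real, even, smooth and compactly supported in $(-\delta/4,\delta/4),$ since
$(2N+1)\eta=\delta/4.$ The operator $\Theta$ preserves integrals, so $\int f^\mu_k=\xi^\mu_k.$ Moreover,
$g^\mu_k=0$ for $k\notin[m_{\mu-1},m_\mu).$

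Let $f^\mu$ be the odd function (\ref{f}) built from ${\bf f}^\mu,$ and let $F_\mu(x)=\int_{-\infty}^xf^\mu.$ Then
$F_\mu$ is even, vanishes for $|x|\ge t_*-\delta/4,$ and equals $-\sum_{k\ge m_j}\xi^\mu_k$ for
$|x-t_j|\le\delta/4.$ By (\ref{xi}),
$$
U(t)F_\mu(t)=\theta(t-t_\mu)-\theta(t-t_{\mu-1}).
$$
Hence $G_\mu(x):=\int_{-\infty}^xUF_\mu$ belongs to $C_0^\infty(0,\ell).$ On the interval $|x-z_k|\le\delta/4,$ it
equals $-1$ if $k\in[m_{\mu-1},m_\mu)$ and $0$ otherwise. These ranges of $k$ are disjoint for different $\mu,$
so $G_1,\ldots,G_n$ are linearly independent. Finally, put
$$
Q(x)=\sum_{\mu=1}^n\sum_kg^\mu_k(x-z_k).
$$
Then $Q\in C_0^\infty(0,\ell)$ and $G_\mu(x)Q(x)=-\sum_kg_k^\mu(x-z_k).$ By (\ref{g}), each pair $(F_\mu,G_\mu)$
solves (\ref{sys}), and (i) is proved.

\smallskip
{\it Step 4: the case $a\ge\pi/3.$} The existence statement in (ii) is Proposition~1 with real $\varphi$ and
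$\psi;$ it is proved below. If $q+e\in{\rm Iso}(q),$ then $e$ vanishes outside $J$ by Proposition~2. The length
of $J$ does not exceed $a.$ By Proposition~3, ${\rm Iso}(q)=q+E$ with a linear space $E.$ There are no chains
of length three in $(a,\pi),$ so for $e\in E$ the equality $r_{q+e}=r_q$ reads
\begin{equation}\label{lin}
e(x)+q^-(x-b)e^+(x+b)+e^-(x-b)q^+(x+b)=0.
\end{equation}
Here $e^+(x+b)=0$ for $x\ge\pi-a,$ and $e^-(x-b)=0$ for $x\le2a.$ If $a\ge2\pi/5,$ then both inequalities hold on
all of $J.$ Hence $e=0,$ which is (iii).

If $a<2\pi/5,$ then (\ref{lin}) shows that $e=0$ on $(\pi-a,2a)$ and that the functions $u(t)=e^-(3b+t)$ and
$v(t)=e^+(4b+t)$ satisfy
$$
u'(t)=-q^-(a+t)v(t),\quad v'(t)=q^+(5b+t)u(t),\quad 0<t<\pi-5b,\qquad u(0)=0.
$$
Thus the number $v(0)$ determines $u$ and $v,$ and hence also $e$ on the remaining parts $(3b,\pi-a)$ and
$(2a,\pi-b)$ of $J.$ Therefore, $\dim E\le1.$ $\hfill\Box$

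\smallskip
{\it Proof of Proposition~1.} The four terms in (\ref{ex}) are supported in the intervals
$$
(2b,2b+\ell),\quad(3b,3b+\ell),\quad(4b+\ell,4b+2\ell),\quad(5b+\ell,5b+2\ell).
$$
Two points of their union are more than $a$ apart if and only if they lie in distinct non-neighbouring
intervals. So there are no chains of length three, and $T_{q_\alpha}(y,z)$ is affine in $\alpha.$ With
$d=t-s-3b,$ the coefficient of $\alpha$ is
$$
\int\varphi(s)y(s-b)z(s+b)\,ds-\int\psi(t)y(t-3b)z(t-b)\,dt
$$
$$
-\iint\varphi(s)\psi'(t)y(s-b)S(d)z(t)\,ds\,dt-\iint\varphi'(s)\psi(t)y(s-a)S(d)z(t-b)\,ds\,dt.
$$
Since $y$ and $z$ are free, we have $\partial_t\big(S(d)z(t)\big)=z(t+d)$ and
$\partial_s\big(y(s-a)S(d)\big)=-y(s-a-d).$ Integrating by parts and using $\int\varphi=\int\psi=1,$ we bring
the coefficient to the form $\iint\varphi(s)\psi(t)\Phi(s,t)\,ds\,dt,$ where
$$
\Phi=y(s-b)z(s+b)-y(t-3b)z(t-b)+y(s-b)z(t+d)-y(s-a-d)z(t-b).
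$$
For $y=z=e^{i\rho x},$ the first term cancels the fourth and the second cancels the third. For $y=e^{-i\rho x}$
and $z=e^{i\rho x},$ the first cancels the second and the third cancels the fourth. Thus neither $R_{q_\alpha}$
nor $A_{q_\alpha}$ depends on $\alpha.$ $\hfill\Box$

\smallskip
For the remaining proofs, fix $\ell\in(0,b/2)$ with $5b+\ell<\pi.$ For a function $f$ on $(0,\ell),$ let
$[f]_m(x)$ equal $f(x-mb)$ on $(mb,mb+\ell)$ and zero elsewhere, and let $f^-(t)=\int_0^tf.$ Denote by ${\cal D}$
the set of real functions in $C^\infty[0,\ell]$ that vanish near $\ell.$ For $V\in{\cal D},$ put
$$
H_Vf(t)=\int_0^{\ell-t}V(t+\tau)f(\tau)\,d\tau,\quad 0\le t\le\ell.
$$
If $e=[f]_3+[\tilde f]_4$ and $p=-[V']_5,$ then (\ref{r2}) gives
\begin{equation}\label{ep}
r_2(e,p)=[Vf^-]_4,\qquad s_2(e,p)=[H_Vf]_3.
\end{equation}
Only the values of $p$ on $(5b,\infty)$ enter these formulae.

Up to a shift of the variables, $H_V$ is the operator $M_h$ of \cite{DB1, DB2, DB3}, and the perturbations
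$[f]_3-[Vf^-]_4$ used below are also taken from those papers. The difference is that we prescribe an
eigenfunction and then solve for the kernel $V.$ Further eigenfunctions are obtained by differentiation; the
two explicit eigenfunctions in \cite{DB2} are related in this way.

\smallskip
{\bf Proposition 5. }{\it Let $g\in{\cal D}$ and $g(t)=t^L$ near zero, where $L\in{\mathbb N}.$ Then for each
$\phi\in{\cal D}$ there is $V\in{\cal D}$ with $H_Vg=\phi.$}

\smallskip
{\it Proof.} For $\tilde V(s)=V(\ell-s),$ the equation reads $\int_0^sg(s-\tau)\tilde V(\tau)\,d\tau=\phi(\ell-s).$
Both sides vanish at $s=0$ together with their first $L$ derivatives. So it is equivalent to
$$
L!\,\tilde V(s)+\int_0^sg^{(L+1)}(s-\tau)\tilde V(\tau)\,d\tau=\frac{d^{L+1}}{ds^{L+1}}\phi(\ell-s).
$$
This Volterra equation of the second kind has a real smooth solution, which vanishes near zero because the
right-hand side does. $\hfill\Box$

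\smallskip
{\it Proof of Theorem~2.} Take a nonnegative $g\in{\cal D}$ equal to $t^{2n+k}$ near zero, and take $V\in{\cal D}$
with $H_Vg=g.$ Integration by parts gives $H_V(\gamma')=-(H_V\gamma)'$ whenever $\gamma(0)=0.$ Hence
$H_Vg^{(j)}=(-1)^jg^{(j)}$ for $j<2n.$ The span $\Gamma$ of $g,g'',\ldots,g^{(2n-2)}$ has dimension $n,$ since
these functions vanish at zero to different orders. For $\gamma\in\Gamma,$ put
$$
f=\kappa_1\gamma'+2\kappa_0\gamma,\qquad e=[f]_3-[Vf^-]_4.
$$
Then $H_Vf=-\kappa_1\gamma'+2\kappa_0\gamma.$ The functions $f$ and $Vf^-$ vanish near $\ell$ and have a zero of
order greater than $k$ at the origin, so $e\in C_0^k(a,\pi).$ The map $\gamma\mapsto e$ is injective because
$\gamma(\ell)=0$ and $\kappa\ne0.$ Let $E_\kappa$ be its image.

Choose a real $p\in C_0^\infty(5b-\ell,5b+\ell)$ equal to $-[V']_5$ on $(5b,\infty).$ Every chain of length
greater than one in the supports of $e$ and $p$ has the form $(x_1,x_2)$ with $x_1\in{\rm supp}\,e$ and
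$x_2\in{\rm supp}\,p.$ By (\ref{ep}),
$$
r_{p+e}-r_p=[f]_3,\qquad s_{p+e}-s_p=[H_Vf]_3.
$$
By Fubini's theorem, $\int_0^\ell Vf^-=\int_0^\ell H_Vf,$ so $\omega_e=2\kappa_1\int_0^\ell\gamma'=0.$ Denoting
$\hat\gamma=\int[\gamma]_3(x)e^{i\rho(2x-a)}dx,$ we get from (\ref{rs})
$$
R_{p+e}-R_p=2(\kappa_0-i\rho\kappa_1)\hat\gamma,\qquad A_{p+e}-A_p=2(\kappa_0+i\rho\kappa_1)\hat\gamma.
$$
Hence the function (\ref{bi}) is the same for $p+e$ and $p.$ $\hfill\Box$

\smallskip
{\it Proof of Theorem~3.} Put $w_q=r_q-s_q.$ For $\kappa=(1,0),$ the function (\ref{bi}) equals
$$
\int w_q(x)e^{i\rho(2x-a)}dx-\omega_qe^{i\rho a}.
$$
It vanishes at $\rho=0,$ so $\omega_q=\int w_q$ (cf. \cite{DB1}). Hence two potentials are iso-bispectral if and
only if they have the same $w_q.$ Put ${\cal B}(f,g)=r_2(f,g)-s_2(f,g).$ This is a bounded bilinear map on
$L_2(a,\pi),$ and ${\cal B}(f,g)=0$ if there is no chain $(x_1,x_2)$ with $x_1\in{\rm supp}\,f$ and
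$x_2\in{\rm supp}\,g.$ All kernels are real, so the arguments below apply to real and to complex potentials
alike.

(i) If $w_{q+e}=w_q,$ then $e\in L_2(J).$ For any $e\in L_2(J),$ we have $w_{q+e}-w_q=e+{\cal K}_qe,$ where
${\cal K}_qe={\cal B}(q,e)+{\cal B}(e,q).$ By Proposition~2, ${\cal K}_q$ is a compact operator in $L_2(J)$ that
depends on $q$ linearly and continuously. Thus ${\cal N}$ is the set of $q$ for which $I+{\cal K}_q$ is not
invertible, and it is closed. For each $q,$ the operator $I+t{\cal K}_q$ is invertible for all real $t\ne1$ close
to $1.$ For these $t$ we have $tq\notin{\cal N},$ so ${\cal N}$ has no interior points.

(ii) By Proposition~2, $q\mapsto w_q$ is a continuous polynomial map of $L_2(a,\pi)$ into itself, and its
derivative at zero is the identity. By the inverse function theorem, there is $\eta_0>0$ such that every $w$
with $\|w\|<\eta_0$ equals $w_{\tilde q}$ for some $\tilde q$ with $\|\tilde q\|\le2\|w\|.$ Put
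$\eta=\min\{\eta_0,\varepsilon/2\}.$ It suffices to find a real potential in the open set
\begin{equation}\label{O}
\{q:\ \|q\|>1/\varepsilon,\ \|w_q\|<\eta\}.
\end{equation}

Since $a<\pi/3,$ we may assume that $6b+\ell<\pi.$ Take $g$ and $V$ as in the proof of Theorem~2 with $n=k=1,$ and
put $p=-[V']_5$ and $e=[g]_3-[Vg^-]_4.$ By (\ref{ep}),
\begin{equation}\label{e0}
e+{\cal B}(e,p)=0.
\end{equation}
Let $Z(t)=e^-(4b+t).$ Then $Z'=-Vg^-,$ and $g^->0$ on $(0,\ell).$ The derivative of a smooth function vanishes
almost everywhere on its zero set. Applying this to $Z$ and then to $V,$ we see that $V'=0$ almost everywhere on
$\{Z=0\}.$ A function orthogonal to all products $ZW$ with $W\in C_0^\infty(0,\ell)$ vanishes almost everywhere
outside this set, and so it is orthogonal to $V'.$ Therefore, there is a real $W\in C_0^\infty(0,\ell)$ with
\begin{equation}\label{ZW}
\|ZW-V'\|<\eta.
\end{equation}
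By Proposition~5, there is $V_1\in{\cal D}$ with $H_{V_1}g=H_W(Vg^-).$ Put $p_1=-[V_1']_5$ and $p_2=-[W']_6,$ so
that $p_2^+=[W]_6.$ Formulae (\ref{ep}) and (\ref{r2}) give
$$
{\cal B}(e,p_1)=[V_1g^-]_4-[H_{V_1}g]_3,\qquad{\cal B}(e,p_2)=[ZW]_5+[H_W(Vg^-)]_3-\chi,
$$
where $\chi(x)=\int_0^\ell g(\tau)W(\tau+x-4b)\,d\tau.$ The function $f:=\chi-[V_1g^-]_4$ is supported in
$[4b-\ell,4b+\ell],$ and
\begin{equation}\label{e1}
f+{\cal B}(e,p_1+p_2)=[ZW]_5.
\end{equation}

For $\alpha>0,$ consider the real potential $q=\alpha e+f+p+\alpha^{-1}(p_1+p_2).$ All its summands are
supported in the interval $[3b,6b+\ell],$ which contains no chains of length three. Hence $w_q=q+{\cal B}(q,q).$
The positions of the supports also give ${\cal B}(q,e)={\cal B}(q,f)={\cal B}(f+p,p)=0.$ By (\ref{e0}) and
(\ref{e1}), we obtain in $L_2(a,\pi),$ as $\alpha\to\infty,$
$$
w_q=\alpha\big(e+{\cal B}(e,p)\big)+p+f+{\cal B}(e,p_1+p_2)+O(\alpha^{-1})=[ZW-V']_5+O(\alpha^{-1}).
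$$
At the same time, $\|q\|\to\infty.$ By (\ref{ZW}), the potential $q$ belongs to the set (\ref{O}) for all large
$\alpha.$ $\hfill\Box$

\end{document}
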